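# A short proof of an O(log n)-approximation for ℓ_p-norm multiway cut

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chandrasekaran and Wang gave an $O(\log^{3/2} n\,\log^{1/2} k)$-approximation for ℓ_p-norm multiway cut on graphs with $n$ vertices and $k$ terminals. Their proof and its later refinement both run multiplicative weights on top of a semidefinite programming algorithm for small-set expansion. We give a short, self-contained proof that rounds a linear program by taking level sets. The algorithm is deterministic and has ratio $O(\log n)$ for every $p\in[1,\infty]$, which also answers a question of Chandrasekaran and Wang.

## 1. Introduction

Let $G=(V,E)$ be an undirected graph with $n$ vertices, nonnegative rational edge weights $w$, and terminals $T=\{t_1,\dots,t_k\}$, where $k\ge2$. The *boundary* $\delta(S)$ of a set $S\subseteq V$ is the total weight of the edges with exactly one end in $S$. A *multiway cut* is a partition $(P_1,\dots,P_k)$ of $V$ with $t_i\in P_i$ for all $i$. Its *cost* is $\|(\delta(P_1),\dots,\delta(P_k))\|_p$. We write $\mathrm{OPT}$ for the minimum cost.

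### Previous results

Chandrasekaran and Wang introduced this problem. Their main theorem is a polynomial-time $O(\log^{3/2}n\,\log^{1/2}k)$-approximation for every $p\ge1$ [CW, Theorem 1.2]. They asked whether $O(\log n)$ is achievable for every $p$.

The best previous ratio for general $p$ that we know of is $O(\log^{1/2}n\,\log^{1/2+1/p}k)$. It is achieved by a randomized algorithm of Carlson, Jafarov, Makarychev, Makarychev and Shan [CJM+]. For $p=\infty$, Bansal et al. [BFK+] obtained $O(\sqrt{\log n\log k})$, improving on Svitkina and Tardos [ST]. For $p=1$, the classical multiway cut problem, ratio $1.2787$ is known [BHPZ].

### What is new

**Theorem.** *For every $p\in[1,\infty]$, ℓ_p-norm multiway cut has a deterministic polynomial-time $O(\log n)$-approximation algorithm. The implied constant is absolute.*

Since $k\ge 2$, this implies the theorem of [CW] for all $n$, $k$ and $p$, and it answers their question. For fixed finite $p$ and $k=n^{\Omega(1)}$, it also improves the bound of [CJM+] by a factor of order $\log^{1/p}n$. Their bound remains better when $\log^{1+2/p}k=o(\log n)$.

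Our main contribution is the simpler proof. Both earlier proofs cite the bicriteria algorithm of [BFK+] for Unbalanced Terminal Cut. That algorithm solves a semidefinite program with triangle inequalities and spreading constraints, and rounds it with the orthogonal separators of [CMM]. Both proofs then call it inside a multiplicative-weights loop, and [CJM+] adds random sampling and a repair procedure.

We use none of these tools. The only outside result we need is that linear programs can be solved in polynomial time.

### Idea and credits

It suffices to cover $V$ by sets that have at most one terminal each and whose boundaries are small in both ℓ_1 and ℓ_p. A part with boundary about $2^j$ contributes about $2^{j(p-1)}$ to $\mathrm{OPT}^p$ per unit of boundary. So the objective becomes linear once each part is labeled with its scale $j$.

Our linear program describes, for every vertex, the part that contains it and the scale of that part. From this description we extract two nested sets. The outer one has boundary $O(2^j)$, while the inner ones have small total boundary. Keeping the cheaper of the two gives both guarantees at once.

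Several ingredients are known, and we prove them where they are used.

- Lemma 1 combines the uncrossing of [CW], which is implicit in [ST], with Graham's list scheduling [G]. The idea of tracking both ℓ_1 and ℓ_p is from [CJM+].
- The inner sets come from the region-growing argument of [LR, GVY].
- One fractional cluster per vertex was used for min-max correlation clustering in [KMZ].
- Choosing ordered labels with a single random threshold is standard in metric labeling; see [CKNZ].

## 2. Notation and normalization

Put $h=\lceil\log_2(n+1)\rceil$. Call a set *legal* if it contains at most one terminal. For $f:V\to\mathbb R$, let
$$\delta(f)=\sum_{uv\in E}w_{uv}\,|f(u)-f(v)|.$$
Then $\delta(\mathbf 1_S)=\delta(S)$ and $\delta(f\pm g)\le\delta(f)+\delta(g)$. The level set $\{f\ge r\}$ cuts the edge $uv$ for an interval of values $r$ of length $|f(u)-f(v)|$. Hence
$$\int_{\mathbb R}\delta(\{f\ge r\})\,dr=\delta(f).\tag{1}$$

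Changing $1/p$ by at most $1/h$ changes the ℓ_p norm on $\mathbb R^k$ by a factor of at most $k^{1/h}\le2$. At the cost of a factor 2, we may therefore assume $p\in\{h/1,h/2,\dots,h/h\}$.

If $\mathrm{OPT}=0$, we solve the problem by grouping the connected components formed by the positive-weight edges. Otherwise $w_{\min}\le\mathrm{OPT}\le2w(E)$, where $w_{\min}$ is the least positive weight. Multiplying all weights by a suitable power of two between $1/(4w(E))$ and $k/w_{\min}$ then gives
$$\tfrac12k^{1/p}<\mathrm{OPT}\le k^{1/p}.\tag{2}$$
The algorithm tries each of these polynomially many multipliers, skips those for which the linear program below is infeasible, and returns the best cut found. So we assume (2).

## 3. Proof of the theorem

### 3.1 A cover is enough

**Lemma 1.** *Given a family $\mathcal A$ of legal sets that covers $V$, one can find in polynomial time a multiway cut of cost at most*
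$$\Big(\sum_{A\in\mathcal A}\delta(A)^p\Big)^{1/p}+k^{1/p}\cdot\frac1k\sum_{A\in\mathcal A}\delta(A).$$

*Proof.* Any two sets satisfy $\delta(A\setminus B)+\delta(B\setminus A)\le\delta(A)+\delta(B)$. Indeed, the difference between the two sides is twice the weight of the edges between $A\cap B$ and $V\setminus(A\cup B)$. So we can replace $A$ by $A\setminus B$, or else $B$ by $B\setminus A$, without increasing any boundary or changing the union. Do this once for each pair. Sets only shrink, so we obtain a partition of $V$ into legal sets.

Start $P_i$ with the set that contains $t_i$. Add the remaining sets one at a time, each to a part of least *load*, where the load of a part is the sum of the boundaries of its sets.

Let $A_i$ be the last set placed in $P_i$. Just before it was placed, the load of $P_i$ was at most $\frac1k\sum_A\delta(A)$. Hence $\delta(P_i)\le\delta(A_i)+\frac1k\sum_A\delta(A)$. The triangle inequality in ℓ_p finishes the proof. ∎

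### 3.2 The linear program

The *scales* are $j=0,\dots,h-1$. Scale $j$ has *price* $\pi_j=2^{\lfloor j(p-1)\rfloor}$, where the floor only serves to keep the program rational. The prices are nondecreasing and at least 1.

There are nonnegative variables $x_j(v)$, $y_{j,c}(v)$ and $z_j(e)$ for all scales $j$, vertices $c,v$ and edges $e$. Their intended meanings are as follows.

- $x_j$ indicates the union of the parts of scale $j$.
- $y_{j,c}$ indicates the part containing $c$ if that part has scale $j$, and is identically zero otherwise.
- $z_j(e)$ counts the parts of scale $j$ that contain exactly one end of $e$.

Write $W_j=\sum_e w_ez_j(e)$. We minimize $\sum_j\pi_jW_j$ subject to the following constraints, for all scales $j$, vertices $c$ and edges $uv$:
$$\sum_j x_j(c)=1,\tag{3}$$
$$y_{j,c}(c)=x_j(c),\qquad\sum_{t\in T}y_{j,c}(t)\le x_j(c),\qquad\delta(y_{j,c})\le2^{j+1}x_j(c),\tag{4}$$
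$$|x_j(u)-x_j(v)|\le z_j(uv),\qquad|y_{j,c}(u)-y_{j,c}(v)|\le z_j(uv).\tag{5}$$
With auxiliary variables for the absolute values, this is a linear program of polynomial size.

**Lemma 2.** *The program has a solution of value at most $2k$.*

*Proof.* Give each part $P$ of an optimal multiway cut the scale $j(P)$ determined by
$$2^{j(P)}\le\max\{1,\delta(P)\}<2^{j(P)+1}.$$
This is a valid scale, because $\delta(P)\le\mathrm{OPT}\le k<2^h$. The intended values of the variables satisfy (3)–(5). By (2), their objective value is
$$\sum_P\pi_{j(P)}\,\delta(P)\le\sum_P\max\{1,\delta(P)\}^p\le k+\mathrm{OPT}^p\le2k.\qquad∎$$

From now on, fix an optimal solution of the program.

### 3.3 Rounding one scale

Let $U$ be a set of vertices on which $x_j$ is positive. For the edges $uv$ inside $U$, define
$$\lambda_j(uv)=\frac{z_j(uv)}{\max\{x_j(u),x_j(v)\}},\qquad\text{and put}\qquad Z_j(U)=\sum_{e\subseteq U}w_e\lambda_j(e).$$

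**Lemma 3.** *In polynomial time one can cover $U$ by at most $|U|$ legal subsets of $V$, each of boundary at most $2^{j+3}$, whose boundaries sum to at most $\delta(U)+32h\,Z_j(U)$.*

*Proof.* Write $Z=Z_j(U)$. Start with $R=U$, and repeat the following round until $R$ is empty.

Choose $c\in R$ with $x_j(c)$ largest. Put $f=y_{j,c}/x_j(c)$ and $S_r=\{v\in V:f(v)\ge r\}$. By (4), for $\frac12<r\le1$ the set $S_r$ contains $c$ and is legal. By (5) and the choice of $c$,
$$|f(u)-f(v)|\le\lambda_j(uv)\quad\text{for every edge }uv\text{ inside }R.\tag{6}$$

*The outer set.* By (4), $\delta(f)\le2^{j+1}$. So by (1), some $s\in(\frac12,\frac34]$ satisfies $\delta(S_s)\le2^{j+3}$.

*The inner set.* Let $\operatorname{cut}(r)$ be the weight of the edges between $R\cap S_r$ and $R\setminus S_r$, and let
$$\operatorname{vol}(r)=\frac Zn+\sum_{e\subseteq R,\ e\cap S_r\ne\emptyset}w_e\lambda_j(e).$$
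The function $\operatorname{vol}$ is nonincreasing. Its values lie between $Z/n$ and $(n+1)Z/n\le2^hZ/n$. Therefore, if we divide $[\frac34,1]$ into $h$ intervals of length $1/(4h)$, one of them, say $[a,b]$, has $\operatorname{vol}(a)\le2\operatorname{vol}(b)$.

An edge $e$ counted in $\operatorname{cut}(r)$ for some $r\ge a$ has an end in $S_a$. By (6), it is counted for an interval of values $r$ of length at most $\lambda_j(e)$. Thus $\int_a^b\operatorname{cut}(r)\,dr\le\operatorname{vol}(a)$, and some $r\in[a,b]$ satisfies
$$\operatorname{cut}(r)\le4h\operatorname{vol}(a)\le8h\operatorname{vol}(b)\le8h\operatorname{vol}(r).\tag{7}$$
Put $C=R\cap S_r$, so that $c\in C\subseteq S_s$. Both $S_s$ and $C$ can be found by inspecting the at most $n$ nonempty level sets of $f$.

*End of the round.* Output whichever of $C$ and $S_s$ has the smaller boundary in $G$, and delete $C$ from $R$.

The sets $C$ partition $U$, so there are at most $|U|$ outputs and they cover $U$. Each output is legal and has boundary at most $\min\{2^{j+3},\delta(C)\}$.

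An edge counted in $\operatorname{vol}(r)$ has an end in $C$, so it is not counted in any later round. The chosen values $\operatorname{vol}(r)$ therefore sum to at most $n\cdot Z/n+Z=2Z$. By (7),
$$\sum_C\delta(C)=\delta(U)+2\sum_{\text{rounds}}\operatorname{cut}(r)\le\delta(U)+32hZ.\qquad∎$$

### 3.4 Choosing the scales

**Lemma 4.** *In polynomial time one can partition $V$ into possibly empty sets $U_0,\dots,U_{h-1}$, with $x_j$ positive on $U_j$, such that*
$$\sum_j\pi_j\big(\delta(U_j)+32h\,Z_j(U_j)\big)\le68hk.$$

*Proof.* Let $X_j=\sum_{i\ge j}x_i$. Then $X_h=0$, and $X_0=1$ by (3). Choose $\theta$ uniformly from $(0,1]$ and put
$$U_j=\{X_j\ge\theta\}\setminus\{X_{j+1}\ge\theta\}.$$
These sets partition $V$, the function $x_j$ is positive on $U_j$, and $\Pr[v\in U_j]=x_j(v)$.

An edge $uv$ lies inside $U_j$ with probability at most $\max\{x_j(u),x_j(v)\}$. So $\mathbb E\,Z_j(U_j)\le W_j$, and Lemma 2 gives $\mathbb E\sum_j\pi_jZ_j(U_j)\le2k$.

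By (1) and (5),
$$\mathbb E\,\delta(U_j)\le\delta(X_j)+\delta(X_{j+1})\le2\sum_{i\ge j}\delta(x_i)\le2\sum_{i\ge j}W_i.$$
The prices are nondecreasing, so $\pi_j\,\mathbb E\,\delta(U_j)\le2\sum_{i\ge j}\pi_iW_i\le4k$ for each of the $h$ scales.

The sum in the lemma thus has expectation at most $4hk+64hk=68hk$. Every possible partition arises when $\theta$ equals one of the at most $nh$ positive values $X_j(v)$. We try them all and keep the best. ∎

### 3.5 Conclusion

Apply Lemma 3 to each set $U_j$ from Lemma 4. Together the outputs form a cover $\mathcal A$ of $V$ by at most $n$ legal sets. Let $j(A)$ be the scale at which $A$ was produced, and put $M=68h$. The two lemmas give
$$\sum_{A\in\mathcal A}\pi_{j(A)}\,\delta(A)\le Mk\qquad\text{and}\qquad\delta(A)\le8\cdot2^{j(A)}.$$
Since $\pi_j\ge1$ and $2^{j(p-1)}\le2\pi_j$, it follows that
$$\sum_A\delta(A)\le Mk\qquad\text{and}\qquad\sum_A\delta(A)^p\le8^{p-1}\cdot2Mk\le(2M)^pk.$$
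By Lemma 1 and (2), we obtain a multiway cut of cost at most
$$2Mk^{1/p}+Mk^{1/p}<6M\cdot\mathrm{OPT}=O(\log n)\cdot\mathrm{OPT}.$$
Every step is deterministic and runs in polynomial time. This proves the theorem. ∎

**Remark.** The natural convex relaxation has integrality gap $\Omega(k^{1-1/p})$ on a star with $k$ terminal leaves, because it can spread the center $c$ evenly among the terminals [CW]. Constraint (4) removes this obstacle. If the edges have weight $\omega$, it forces $\delta(y_{j,c})\ge(k-1)\,\omega\,x_j(c)$. So $c$ can only use scales large enough for the true boundary of its part.
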